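\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title[Toric quotients of polyhedral products]{A finiteness theorem for toric quotients of polyhedral products and its application to the classification of projective toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the nonsingular projective toric varieties of any given Picard number, in all dimensions, form finitely many linear families, and that these families can be computed. This extends to every Picard number the form of the classifications of Kleinschmidt and Batyrev. The families arise from a finite list of varieties by two operations, the simplicial wedge and a twist along a chain of faces of the nef cone. We treat first the quotients of a single moment-angle complex and then remove the dependence on the dimension.

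It follows that one can decide whether a simple polytope has the combinatorial type of a Delzant polytope, and that all but finitely many projective toric manifolds of given dimension and Picard number are fibred. We also describe the cohomology rings which occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $K$ be a simplicial complex on $[m]=\{1,\ldots,m\}$ and let $(X,A)$ be a pair of spaces. The polyhedral product is
$$Z\big(K;(X,A)\big)=\big\{x\in X^m:\{j:x_j\notin A\}\in K\big\}.$$
The torus $T^m$ acts on the moment-angle complex $Z\big(K;(D^2,S^1)\big)$, and an integer matrix $D$ with columns $D_1,\ldots,D_m\in\Z^\rho$ defines a homomorphism $T^\rho\to T^m$. Every {\em projective toric manifold}, that is, every nonsingular projective toric variety, is the quotient by a free action of this kind,
$$X(K,D)=Z\big(K;(D^2,S^1)\big)\big/T^\rho;$$
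see \cite{bp,cls}. Here $K$ is dual to the boundary of the moment polytope, $n=m-\rho$ is the complex dimension, and $\rho$ is the Picard number, or second Betti number. The columns $D_j$ are the classes of the invariant divisors.

The cohomology of a polyhedral product is described by Bahri, Bendersky, Cohen and Gitler \cite{bbcg} in terms of links in the full subcomplexes of $K$. For the quotient, there is the following formula.

\begin{thm}[Danilov--Jurkiewicz, {\cite[Section 12.4]{cls}}]\label{thm:dj}
Regard each $D_j$ as a linear form in variables $t_1,\ldots,t_\rho$ of degree two. Then
$$H^*\big(X(K,D);\Z\big)\cong\Z[t_1,\ldots,t_\rho]\Big/\Big(\prod_{j\in\eta}D_j:\ \eta\text{ a minimal non-face of }K\Big).$$
\end{thm}

The formula leaves open which pairs $(K,D)$ occur. This is the classification problem for projective toric manifolds. It is Diophantine: certain minors of $D$ must equal $\pm1$, and a convexity condition must hold. Already for the square there are infinitely many solutions, the Hirzebruch surfaces.

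The problem has been studied one Picard number at a time. Kleinschmidt \cite{kl} settled $\rho=2$ and Batyrev \cite{ba} settled $\rho=3$. Their answers consist of finitely many patterns, with free multiplicities and with integer parameters which enter linearly. Surfaces, and threefolds with $\rho\le5$, are treated in \cite{oda}.

The simplicial wedge construction $K(J)$ of \cite{ew,bbcgJ} produces toric manifolds of higher dimension with the same Picard number. Choi and Park \cite{cp1,cp2} made it the basis of a classification program. They proved that, for each $\rho$, the {\em complexes} which occur are wedges of finitely many seeds. The case $\rho=4$ was taken up by Choi, Jang and Vall\'ee \cite{cjv1,cjv2}, and an enumeration of seeds for $\rho=5$ is begun in \cite{cv}. Finiteness of the seeds does not control the {\em matrices} over a seed, nor does it say whether there is one. Obstructions to existence appear in \cite{gks,de}; compare also \cite[Problem 2.2.12]{bpsurvey}. A different finiteness theorem, in which the number of lattice points of the polytope is bounded, is proved in \cite{bog}. We know of no earlier description of the matrices for general $\rho$, and of no earlier procedure which decides existence.

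Our goal is to show that the answer has the same form for every Picard number.

\medskip
{\em For each $\rho$ one can compute a finite list of projective toric manifolds, from which all those of Picard number $\rho$, in all dimensions, are obtained by a simplicial wedge followed by a twist} (Theorem \ref{thm:general}).
\medskip

Twists are defined in Section \ref{sec:twists}. They change the columns of $D$ by arbitrary elements of specified sublattices. The first result, Theorem \ref{thm:main}, is that every $D$ has a twist whose entries are explicitly bounded in terms of $m$ and $n$. Hence it is decidable whether $K$ carries a projective toric manifold (Corollary \ref{cor:decide}). The proof, in Section \ref{sec:proofmain}, uses a filtration of the moment polytope which is studied in Sections \ref{sec:filtration} and \ref{sec:basis}.

The dependence on the dimension is removed in Sections \ref{sec:wedges} and \ref{sec:proofgeneral}. Section \ref{sec:applications} contains applications to fibrations and circle actions, and an example showing that non-projective toric manifolds behave differently. These are not classified here. Cohomology rings are the subject of Section \ref{sec:products}.

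\section{The twists of a projective toric manifold}\label{sec:twists}
The complement in $[m]$ of a maximal simplex of $K$ is called a {\em cofacet}.

\begin{defin}\label{def:pair}
A {\em projective pair} $(K,D)$ of dimension $n\ge1$ and rank $\rho=m-n$ consists of a simplicial complex $K$ on $[m]$, without ghost vertices, and a $\rho\times m$ integer matrix $D$, such that:
\begin{enumerate}
\item every maximal simplex has $n$ vertices, and every simplex with $n-1$ vertices lies in exactly two maximal simplices;
\item for every cofacet $\tau$, the columns $D_j$, $j\in\tau$, form a basis of $\Z^\rho$, whose dual basis we denote by $\xi_{\tau,j}$;
\item some $\omega\in\R^\rho$ satisfies $\xi_{\tau,j}(\omega)>0$ for all $\tau$ and all $j\in\tau$.
\end{enumerate}
\end{defin}

For such an $\omega$, put
\begin{equation}\label{eqn:P}
P=\{x\in\R^m:\ x\ge0,\ Dx=\omega\}.
\end{equation}
The solution $x^\tau$ supported on a cofacet $\tau$ has $\rho$ positive coordinates, so it is a vertex of $P$ lying on exactly $n$ edges. By (1), each of these edges ends at another $x^{\tau'}$. The graph of a pointed polyhedron is connected, and an unbounded one has an unbounded edge. So $P$ is a simple $n$-polytope whose vertices are the $x^\tau$, and $K$ is dual to its boundary. By (2), $P$ is a Delzant polytope for the lattice $\ker D\cap\Z^m$, and its toric variety is $X(K,D)$. Conversely, every projective toric manifold gives a projective pair, with $\omega$ an ample class. A change of basis in $\Z^\rho$ does not change the variety. The nef cone is the pointed $\rho$-dimensional cone
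$$\Nef(D)=\{\psi\in\R^\rho:\ \xi_{\tau,j}(\psi)\ge0\text{ for all }\tau\text{ and all }j\in\tau\}.$$

\begin{defin}\label{def:twist}
Let $0=\Phi_0\subset\Phi_1\subset\cdots\subset\Phi_\rho=\Nef(D)$ be a maximal chain of faces, and let $V_k$ be the linear span of $\Phi_k$. The {\em level} $\ell(j)$ of $j\in[m]$ is the largest $k$ such that $\xi_{\tau,j}$ vanishes on $V_k$ for every cofacet $\tau$ containing $j$. A {\em twist} of $D$ along this chain is any integer matrix $D'$ with
$$D'_j-D_j\in V_{\ell(j)}\qquad\text{for all }j\in[m].$$
\end{defin}

The twists along one chain form a coset of a lattice of matrices. This is what we mean by a {\em linear family}.

\begin{exm}\label{exm:kl}
For $\mathbb{C}P^a\times\mathbb{C}P^b$, the columns are $a+1$ copies of $(1,0)$ and $b+1$ copies of $(0,1)$. Let $\Phi_1$ be the ray through $(1,0)$. The first columns have level $0$ and the others have level $1$. A twist replaces the latter by arbitrary vectors $(c_0,1),\ldots,(c_b,1)$. These are the projective bundles in Kleinschmidt's classification.
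\end{exm}

In general a face of the nef cone defines a contraction which need not be a fibre bundle, and whose target may be singular. Twisting is possible nonetheless.

\begin{lem}\label{lem:twist}
If $(K,D)$ is a projective pair and $D'$ is a twist of $D$, then $(K,D')$ is a projective pair. The spaces $V_k$ are the spans of a maximal chain of faces of $\Nef(D')$, with the same levels. In particular, $D$ is a twist of $D'$.
\end{lem}
\begin{proof}
Fix a cofacet $\tau$. For $i\in\tau$, let $d_\tau(i)$ be the largest $k$ such that $\xi_{\tau,i}$ vanishes on $V_k$. Then $\ell(i)\le d_\tau(i)<\rho$. For $i,j\in\tau$ we have $\xi_{\tau,i}(D'_j-D_j)=0$ unless $d_\tau(j)>d_\tau(i)$. So the matrix $\big(\xi_{\tau,i}(D'_j)\big)$ is unitriangular and the $D'_j$, $j\in\tau$, form a basis of $\Z^\rho$. The dual basis has the form
\begin{equation}\label{eqn:dual}
\xi'_{\tau,i}=\xi_{\tau,i}+\sum_{d_\tau(j)>d_\tau(i)}c_{ij}\,\xi_{\tau,j}.
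\end{equation}
Thus $\xi'_{\tau,i}$ agrees with $\xi_{\tau,i}$ on $V_{d_\tau(i)+1}$.

Choose $\psi_k$ in the relative interior of $\Phi_k$, and put $\omega_k=\psi_1+\epsilon\psi_2+\cdots+\epsilon^{k-1}\psi_k$. For small $\epsilon>0$, the number $\xi'_{\tau,i}(\omega_k)$ is positive if $d_\tau(i)<k$ and zero otherwise. In particular, $\omega_\rho$ satisfies Definition \ref{def:pair}(3) for $D'$.

The smallest face of $\Nef(D')$ containing $\omega_k$ spans the common kernel of all $\xi'_{\tau,i}$ with $d_\tau(i)\ge k$. By \eqref{eqn:dual}, this is the common kernel of the corresponding $\xi_{\tau,i}$, which is $V_k$. The numbers $d_\tau(i)$ are the same for $D'$ as for $D$, and hence so are the levels.
\end{proof}

\begin{thm}\label{thm:main}
Let $(K,D)$ be a projective pair of dimension $n$ on $[m]$. Then $D$ has a twist whose entries, in a suitable basis of $\Z^\rho$, have absolute value at most
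$$b(m,n)=2^{m^{2(n+1)(n+2)}}.$$
Consequently, the projective toric manifolds over $K$ form finitely many linear families.
\end{thm}

The second assertion follows from the first and Lemma \ref{lem:twist}.

\begin{cor}\label{cor:decide}
There is an algorithm which decides whether a finite simplicial complex underlies a projective toric manifold, and which lists linear families consisting of exactly the manifolds that it carries. In particular, it is decidable whether a simple polytope is combinatorially equivalent to a Delzant polytope. For each fixed dimension, the existence problem is in {\rm NP}.
\end{cor}
\begin{proof}
Test Definition \ref{def:pair} on every matrix with entries bounded by $b(m,n)$; condition (3) is a linear program. For each matrix which passes, list the maximal chains of faces of its nef cone and their levels. For fixed $n$, such a matrix is a certificate of size polynomial in $m$, and the test takes polynomial time.
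\end{proof}

\section{A filtration}\label{sec:filtration}
In this section and the next two, we fix a projective pair and a polytope $P$ as in \eqref{eqn:P}. Let $f\le m^n$ be its number of vertices, and put $M=\ker D\subset\R^m$. Let $v_j$ be the restriction of the $j$-th coordinate function to $M$. It lies in the lattice $N$ dual to $M\cap\Z^m$. The cones spanned by $\{v_j:j\in\sigma\}$, $\sigma\in K$, form the normal fan of $P$, and the generators of each maximal cone are a basis of $N$. For $F\subset[m]$ and $u\in\R^m$, write
$$v_F=(v_j)_{j\in F},\qquad |u|_F=\max_{j\in F}|u_j|.$$

Nonsingularity controls only the determinants of the maximal cones. The first lemma uses convexity to control others.

\begin{lem}\label{lem:volume}
Let $p\in P$ have positive coordinates. Suppose that $B\subset[m]$ minimizes $p_B=\prod_{k\in B}p_k$ among the sets for which $v_B$ is a basis of $N\otimes\R$. Then $|\det v_B|\le f$. Moreover, if $v_j=\sum_{k\in B}c_kv_k$, then
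$$|c_k|\,p_k\le f\,p_j\qquad\text{for all }k\in B.$$
\end{lem}
\begin{proof}
The polar polytope $\{v: v(x-p)\ge-1\text{ for all }x\in P\}$ is the convex hull of the points $v_j/p_j$. It is triangulated by the simplices with vertices $0$ and $v_j/p_j$, $j\in\sigma$, for the maximal simplices $\sigma$ of $K$. Its normalized volume is therefore $\sum_\sigma1/p_\sigma\le f/p_B$. By convexity it contains the corresponding simplex for every $n$-element set $A\subset[m]$. Hence
$$|\det v_A|/p_A\le f/p_B.$$
The choice $A=B$ gives the first assertion. The second is clear for $j\in B$. For $j\notin B$, take $A=(B-\{k\})\cup\{j\}$ and use $|\det v_A|=|c_k|\,|\det v_B|\ge|c_k|$.
\end{proof}

We now move the facets of $P$ inward at unit speed until the dimension drops, and repeat inside the polytope which remains. This construction is due to Fukaya, Oh, Ohta and Ono \cite{fooo}; see also \cite{mcd}. Its first stage is polyhedral adjunction \cite{dhnp}.

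The construction gives polytopes and numbers
$$P=P_0\supset P_1\supset\cdots\supset P_e=\{\text{point}\},\qquad 0=s_0<s_1<\cdots<s_e,$$
with $e\le n$. Denote by $U_i\subset M$ the linear space parallel to $P_i$, and by $\Omega_i$ the set of $j$ for which $x_j$ is not constant on $P_i$. At every stage,
\begin{equation}\label{eqn:Pi}
P_i=\{x\in\aff P_i:\ x_j\ge s_i\text{ for all }j\in\Omega_i\}.
\end{equation}
This holds for $i=0$, with $\Omega_0=[m]$. If $\dim P_{i-1}>0$, form the polytope
$$Q_i=\{(x,s)\in\aff P_{i-1}\times\R:\ s_{i-1}\le s\le x_j\text{ for all }j\in\Omega_{i-1}\}.$$
Its bottom face is $P_{i-1}\times\{s_{i-1}\}$. Let $s_i$ be the maximum of $s$ on $Q_i$, and let $P_i\times\{s_i\}$ be the top face. Then \eqref{eqn:Pi} holds for $P_i$.

At a relative interior point of $P_{i-1}$, all nonconstant coordinates exceed $s_{i-1}$, so $s_i>s_{i-1}$. If $P_i$ had the same dimension as $P_{i-1}$, the same observation would contradict the maximality of $s_i$. So the dimension drops.

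Inside $\aff P_{i-1}$, the space $\aff P_i$ is defined by those equations $x_j=s_i$, $j\in\Omega_{i-1}$, which hold throughout $P_i$. Choose a set $B_i$ of these indices such that $v_{B_i}$ gives a basis of $(U_{i-1}/U_i)^*$.

\begin{defin}
A {\em frame of stage $i$} at $(x,s)\in Q_i$ is a set $F\subset\Omega_{i-1}$ such that $x_j=s$ for all $j\in F$, and $v_F$ restricts to a basis of $U_{i-1}^*$.
\end{defin}

\begin{lem}\label{lem:frame}
Let $F$ be a frame of stage $i$ at $(x,s)$, where $s>0$. Then $B=B_1\cup\cdots\cup B_{i-1}\cup F$ satisfies $|\det v_B|\le f$, and
\begin{equation}\label{eqn:frame}
|u_j|\le nf\,\frac{x_j}{s}\,|u|_F\qquad\text{for all }u\in U_{i-1}\text{ and }j\in[m].
\end{equation}
\end{lem}
\begin{proof}
The coordinates of $x$ are at least $\min(s,s_1)>0$. The vectors $v_B$ form a real basis, and the coordinates of $x$ equal $s_l$ on $B_l$ and $s$ on $F$.

If $l<i$ and $x_j<s_l$, then $j\notin\Omega_{l-1}$, because $x\in P_l$. Thus $v_j$ vanishes on $U_{l-1}$. So any basis contains at most $n-\dim U_{l-1}=|B_1\cup\cdots\cup B_{l-1}|$ indices with $x_j<s_l$. Likewise, it contains at most $|B_1\cup\cdots\cup B_{i-1}|$ indices with $x_j<s$. Hence, for every $k$, the $k$-th smallest coordinate of $x$ on any basis is at least the $k$-th smallest on $B$.

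Lemma \ref{lem:volume} therefore applies to $B$ and $p=x$. In the expansion of $v_j$, the coefficients indexed by $F$ have absolute value at most $fx_j/s$. The remaining members of $v_B$ vanish on $U_{i-1}$, and \eqref{eqn:frame} follows.
\end{proof}

\section{A basis adapted to the filtration}\label{sec:basis}
Each vertex of $P$ is close to $P_i$, provided that distance is measured in the coordinates which vanish at that vertex. Put $C_0=(nf)^{nm^n}$.

\begin{lem}\label{lem:path}
For every cofacet $\tau$ and every $1\le i\le e$, there is a vertex $z$ of $P_i$ such that $z_j\le C_0s_i$ for all $j\notin\tau$.
\end{lem}
\begin{proof}
Put $\sigma=[m]-\tau$. Starting at the vertex $(x^\tau,0)$ of $Q_1$, follow edges along which $s$ strictly increases until the top face is reached. The endpoint is a vertex of the bottom face of $Q_2$. Continue in this way through $Q_2,\ldots,Q_i$, ending at $(z,s_i)$. Then $z$ is a vertex of $P_i$.

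The line containing an edge of this path in $Q_l$ is defined, in $\aff P_{l-1}\times\R$, by equations of the form $x_j=s$. Since $s$ is not constant on the line, we can choose these equations to be indexed by a set $F$ which is a frame of stage $l$ along the whole edge. The frame determines the line, so each stage has at most $m^n$ edges and the path has at most $nm^n$. The frame of the first edge is $\sigma$.

Suppose that an edge with frame $F$ is followed by an edge in $Q_l$ with frame $F'$. At their common endpoint we have $x_j=s>0$ for $j\in F$. So \eqref{eqn:frame} gives $|u|_F\le nf|u|_{F'}$ for $u\in U_{l-1}$. Since the spaces $U_l$ decrease, these inequalities can be chained. For every edge in $Q_l$, with frame $F$, we get
$$|u|_\sigma\le C_0|u|_F\qquad\text{for all }u\in U_{l-1}.$$
Apply this to the displacement $u$ of $x$ along that edge. Then $|u|_F$ is the increase of $s$ along it. Summing over the path gives $|z-x^\tau|_\sigma\le C_0s_i$, and $x^\tau$ vanishes on $\sigma$.
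\end{proof}

\begin{defin}\label{def:N}
For a sequence $y=(y_1,\ldots,y_n)$ of vectors in $\Z^m$, let $M_k(y)$ be the real span of $y_{k+1},\ldots,y_n$. For $C\ge0$, let $\cN_k(y,C)$ be the set of $x\in\R^m$ such that, for every cofacet $\tau$, the coset $x+M_k(y)$ contains a vector $z$ with
$$z\ge0,\qquad z_j\le C\ \text{ for all }j\notin\tau.$$
The set $\cN_k(y)=\cN_k(y,0)$ is a convex cone. Denote its linear span by $H_k(y)$.
\end{defin}

These objects depend only on $K$, $C$ and $y_{k+1},\ldots,y_n$, and they decrease as $k$ increases. From now on, put $C=2nf^2C_0$.

\begin{lem}\label{lem:basis}
The lattice $M\cap\Z^m$ has a basis $y=(y_1,\ldots,y_n)$ such that each $y_k$ is a difference of two elements of $\cN_k(y,C)$.
\end{lem}
\begin{proof}
The coordinates indexed by $B_i$ embed $(U_{i-1}\cap\Z^m)/(U_i\cap\Z^m)$ in $\Z^{B_i}$ with finite index. The product of these indices is $|\det v_B|$, where $B=B_1\cup\cdots\cup B_e$. This is at most $f$ by Lemma \ref{lem:frame}, applied to the frame $B_e$ at the top of $Q_e$. By the Hermite normal form, each of these sublattices has a basis with entries at most $f$ in absolute value.

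Lift these bases and list them in order of increasing $i$. We obtain a basis $y$ of $M\cap\Z^m$. If $y_k$ comes from stage $i$, then
$$y_k\in U_{i-1},\qquad |y_k|_{B_i}\le f,\qquad U_i\subset M_k(y).$$
Choose $q\in P_i$ and put $t=s_i/(nf^2)$. We show that $q/t$ and $q/t+y_k$ both lie in $\cN_k(y,C)$.

Given $\tau$, take $z$ from Lemma \ref{lem:path}. Since $z$ is a vertex of $P_i$, \eqref{eqn:Pi} provides a set $F'\subset\Omega_i$ such that $z_j=s_i$ on $F'$ and $v_{F'}$ restricts to a basis of $U_i^*$. Then $B_i\cup F'$ is a frame of stage $i$ at $(z,s_i)$. Let $u$ be the element of $y_k+U_i$ which vanishes on $F'$. It agrees with $y_k$ on $B_i$, so \eqref{eqn:frame} gives $|u_j|\le z_j/t$ for every $j$. Thus
$$z/t\in q/t+U_i\qquad\text{and}\qquad z/t+u\in q/t+y_k+U_i$$
are nonnegative vectors. Their coordinates outside $\tau$ are at most $2C_0s_i/t=C$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proofmain}
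We shorten the vectors $y_n,\ldots,y_1$ one at a time, and then show that the total change comes from a twist. The next lemma ensures that shortening one vector does not affect what is known about the others.

\begin{lem}\label{lem:transfer}
Let $y'$ be obtained from a sequence $y$ by replacing $y_l$ with $y_l+\delta$, where $\delta\in H_l(y)\cap\Z^m$. Then $H_k(y')=H_k(y)$ for all $k$. Moreover, a difference of two elements of $\cN_k(y,C)$ is also a difference of two elements of $\cN_k(y',C)$.
\end{lem}
\begin{proof}
Nothing changes for $k\ge l$, so let $k<l$. Write $\delta=\psi^+-\psi^-$ with $\psi^\pm\in\cN_l(y)$, and put $\psi=\psi^++\psi^-$. For each cofacet $\tau$, choose nonnegative vectors $\psi_\tau^\pm\in\psi^\pm+M_l(y)$ supported on $\tau$.

Let $c\ge0$ and $x\in\cN_k(y,c)$. Let $z_\tau=x+\sum_{i>k}a_{\tau,i}y_i$ be the vectors required by Definition \ref{def:N}. For $T\ge\max_\tau|a_{\tau,l}|$, the vector
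$$z_\tau+(T+a_{\tau,l})\psi_\tau^++(T-a_{\tau,l})\psi_\tau^-$$
is nonnegative, agrees with $z_\tau$ outside $\tau$, and lies in $x+T\psi+M_k(y')$. Hence $x+T\psi\in\cN_k(y',c)$ for all large $T$.

Taking $c=C$ proves the statement about differences. Taking $c=0$, and using $\psi\in\cN_l(y')\subset\cN_k(y')$, gives $H_k(y)\subset H_k(y')$. The reverse inclusion follows by symmetry, since $-\delta\in H_l(y')$.
\end{proof}

We need a standard form of the Minkowski--Weyl theorem, whose bounds come from Cramer's rule \cite[Chapters 8, 10 and 17]{sch}. Let $G$ be an integer matrix with at most $\nu$ columns, and let $\Delta\ge1$ bound the absolute values of its minors. Then:
\begin{enumerate}
\item[(a)] the cone $\{w:Gw\le0\}$ is generated by integer vectors of sup norm at most $\Delta$;
\item[(b)] every solution of $Gw\le h$ is the sum of an element of this cone and a vector of sup norm at most $\nu\Delta\|h\|_\infty$.
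\end{enumerate}
Put $\nu=m^{n+1}$ and $A_0=\nu^{\nu+5}$. Since $m\ge n+1$, we have $\nu\ge4$, $m+nf\le\nu$ and $C\le\nu^{\nu+3}$. In particular $3\nu C\le A_0$.

\begin{lem}\label{lem:short}
For the basis $y$ of Lemma \ref{lem:basis}, there are $\delta_k\in H_k(y)\cap\Z^m$ such that all the vectors $y'_k=y_k+\delta_k$ have sup norm at most $A_0^{(3\nu)^n}$.
\end{lem}
\begin{proof}
We use descending induction on $k$. Suppose that $y'_{k+1},\ldots,y'_n$ have been chosen, with sup norm at most $A=A_0^{(3\nu)^{n-k}}$. Put
$$\bar y=(y_1,\ldots,y_k,y'_{k+1},\ldots,y'_n).$$
By repeated use of Lemma \ref{lem:transfer}, $H_k(\bar y)=H_k(y)$, and $y_k$ is a difference of two elements of $\cN_k(\bar y,C)$.

The set $\cN_k(\bar y,C)$ is the projection to the $x$-coordinates of the polyhedron defined by
$$x+\sum_{i>k}a_{\tau,i}y'_i\ge0,\qquad \Big(x+\sum_{i>k}a_{\tau,i}y'_i\Big)_j\le C\quad(j\notin\tau),$$
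for all cofacets $\tau$. There are at most $\nu$ variables $x_j,a_{\tau,i}$. The minors of the system are bounded by $\Delta=(\nu A)^\nu\le A^{2\nu}$. The corresponding homogeneous system projects onto $\cN_k(\bar y)$.

By (b), $y_k$ is within $2\nu\Delta C$ of $H_k(y)$. By (a), $H_k(y)$ has a real basis of integer vectors of sup norm at most $\Delta$. Rounding coefficients, we see that each of its points is within $m\Delta$ of $H_k(y)\cap\Z^m$. So $\delta_k$ can be chosen with
$$\|y_k+\delta_k\|_\infty\le3\nu C\Delta\le A^{3\nu}.\qedhere$$
\end{proof}

It remains to find a twist of $D$ whose kernel is spanned by the $y'_k$. If $x\in\cN_k(y)$, let $x_\tau\in x+M_k(y)$ be a nonnegative vector supported on $\tau$. Since $M_k(y)\subset\ker D$, its coordinates are
\begin{equation}\label{eqn:xtau}
(x_\tau)_j=\xi_{\tau,j}(Dx),\qquad j\in\tau.
\end{equation}
Thus $Dx\in\Nef(D)$. Let $\Psi_k$ be the smallest face of $\Nef(D)$ containing $D(\cN_k(y))$. Then $\Psi_n\subset\cdots\subset\Psi_1$. Choose a maximal chain of faces containing all of these, and define levels with respect to it.

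Let $y_1^*,\ldots,y_n^*$ be the basis of $N$ dual to $y$. The normal fan is complete and nonsingular, so
$$y_k^*=\sum_jg_{kj}v_j$$
for a nonnegative integer vector $g_k=(g_{kj})_j$ supported on a maximal simplex $\sigma_k$. Thus $\langle y_l,g_k\rangle$ is $1$ for $l=k$ and $0$ otherwise.

In particular $g_k$ annihilates $M_k(y)$. For $x\in\cN_k(y)$ we therefore have $\langle x,g_k\rangle=\langle x_\tau,g_k\rangle$ for every $\tau$. This number is zero, as we see by taking $\tau=[m]-\sigma_k$. There are two consequences. First, $g_k$ annihilates $H_k(y)$, and so
\begin{equation}\label{eqn:orth}
\langle\delta_l,g_k\rangle=0\qquad\text{for }l\ge k.
\end{equation}
Second, since $x_\tau$ and $g_k$ are nonnegative, $(x_\tau)_j=0$ whenever $g_{kj}\ne0$. For such $j$, \eqref{eqn:xtau} shows that every $\xi_{\tau,j}$ vanishes on $D(\cN_k(y))$, and hence on $\Psi_k$. That is,
\begin{equation}\label{eqn:level}
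g_{kj}\ne0\quad\Longrightarrow\quad\Psi_k\subset V_{\ell(j)}.
\end{equation}

Define $\gamma_n,\ldots,\gamma_1\in\Z^\rho$ recursively, and then define $D'$, by
$$\gamma_k=D\delta_k-\sum_{l>k}\langle\delta_k,g_l\rangle\,\gamma_l,\qquad D'_j=D_j-\sum_kg_{kj}\,\gamma_k.$$
Each $\gamma_k$ lies in the span of $\Psi_k$. By \eqref{eqn:level}, $D'$ is a twist of $D$. By \eqref{eqn:orth},
$$D'y'_k=D\delta_k-\gamma_k-\sum_{l>k}\langle\delta_k,g_l\rangle\,\gamma_l=0.$$
The matrix $\big(\langle y'_k,g_l\rangle\big)$ is unitriangular, so the $y'_k$ are independent. They span $\ker D'$, since $D'$ has rank $\rho$ by Lemma \ref{lem:twist}.

Finally, take the columns of $D'$ indexed by one cofacet as the basis of $\Z^\rho$. The kernel of $D'$ projects isomorphically onto the other $n$ coordinates. By Cramer's rule, each entry of the other columns is, up to sign, a quotient of two $n\times n$ minors of the integer matrix with rows $y'_k$. Hence all entries of $D'$ are bounded by
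$$n!\,A_0^{n(3\nu)^n}\le A_0^{\nu^{2n+1}}\le2^{\nu^{2n+4}}=b(m,n).$$
This proves Theorem \ref{thm:main}.\hfill$\square$

\section{Simplicial wedges and the general case}\label{sec:wedges}
We now fix only the Picard number. In terms of the matrix $D$, the wedge construction of \cite{ew,bbcgJ} repeats columns.

\begin{defin}
Let $(K,D)$ be a projective pair and let $J=(j_1,\ldots,j_m)$ be a sequence of positive integers. Replace each $i\in[m]$ by $j_i$ copies. The matrix $D(J)$ has the column $D_i$ at each copy of $i$. The cofacets of $K(J)$ are the sets obtained from a cofacet of $K$ by choosing one copy of each element.
\end{defin}

The conditions of Definition \ref{def:pair} pass to $(K(J),D(J))$. The functionals $\xi_{\tau,j}$ are unchanged, so the nef cone is the same, and each copy of $i$ has level $\ell(i)$.

\begin{thm}\label{thm:general}
For every $\rho\ge1$ one can compute a finite list $\mathcal L_\rho$ of projective pairs of rank $\rho$ with the following property. The projective toric manifolds of Picard number $\rho$, in all dimensions, are precisely the varieties
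$$X\big(K(J),D'\big),$$
where $(K,D)\in\mathcal L_\rho$, the sequence $J$ is arbitrary, and $D'$ is any twist of $D(J)$.
\end{thm}

Explicitly, choose a pair in the list, a maximal chain of faces of its nef cone, and a basis of $\Z^\rho$ in which $V_k=\R^k\times0$. The members of the resulting family have the columns
\begin{equation}\label{eqn:family}
D_i+w_{i,a},\qquad 1\le i\le m,\quad 1\le a\le j_i,\quad w_{i,a}\in\Z^{\ell(i)}\times0,
\end{equation}
with no restriction on the positive integers $j_i$ or on the vectors $w_{i,a}$. The families may overlap, and different parameters may give isomorphic varieties.

The proof has three steps.
\begin{enumerate}
\item The columns of any projective pair fall into fewer than $2^\rho$ classes of interchangeable columns.
\item A bounded number of columns determines the nef cone and the levels. Theorem \ref{thm:main} is applied to these.
\item The resulting twist extends to all columns, with entries bounded in terms of $\rho$. A matrix with bounded entries and many columns is a wedge.
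\end{enumerate}

\section{The proof of Theorem \ref{thm:general}}\label{sec:proofgeneral}
Let $(K,D)$ be a projective pair of rank $\rho$. Partition $[m]$ into {\em classes} according to $D_j$ modulo $2$. By Definition \ref{def:pair}(1), every index lies in some cofacet. By (2), no column is zero modulo $2$, and no cofacet contains two members of a class. The use of these classes to detect wedges is due to Choi and Park \cite{cp2}.

\begin{lem}\label{lem:exchange}
Let $\tau$ be a cofacet, let $j\in\tau$, and let $j'\ne j$ be in the class of $j$. Then $\tau'=(\tau-\{j\})\cup\{j'\}$ is a cofacet, and $\xi_{\tau',j'}=\xi_{\tau,j}$. Moreover, every minimal non-face of $K$ is a union of classes.
\end{lem}
\begin{proof}
By Definition \ref{def:pair}(1), the set $\tau\cup\{j'\}$ contains a second cofacet. It contains $j'$, so it omits $j$ and equals $\tau'$. The two functionals are primitive, vanish on the columns indexed by $\tau-\{j\}$, and are positive on $\omega$. So they are equal.

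Suppose that a minimal non-face $\eta$ contains $j$ but not $j'$. Choose a cofacet $\tau$ disjoint from $\eta-\{j\}$. It must contain $j$. Then $\tau'$ is disjoint from $\eta$, which is a contradiction.
\end{proof}

Call $I\subset[m]$ {\em admissible} if it contains at least $\min(2,|c|)$ members of each class $c$. In that case the cofacets contained in $I$, together with the submatrix $D_I$, form a projective pair of rank $\rho$. Indeed, Lemma \ref{lem:exchange} moves any cofacet into $I$, and shows that each $j\in I$ is omitted by some cofacet contained in $I$. The other conditions are inherited.

\begin{lem}\label{lem:select}
There is an admissible set $I$ with at most $m_0=(\rho+2)2^\rho+\rho\,2^{2^\rho}$ elements such that:
\begin{enumerate}
\item $\Nef(D_I)=\Nef(D)$;
\item each $D_j$ is an affine combination of at most $\rho$ columns $D_i$, with $i\in I$ in the class of $j$, whose coefficients have absolute value at most $1$;
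\item for every maximal chain of faces, the level is constant on each class and is the same for $D_I$ as for $D$.
\end{enumerate}
\end{lem}
\begin{proof}
The nef cone of a projective toric manifold is defined by one linear inequality for each minimal non-face of $K$; see \cite{ba} or \cite[Section 6.4]{cls}. By Lemma \ref{lem:exchange}, it has at most $2^{2^\rho}$ facets. Each facet is defined by some $\xi_{\tau,j}$. Include one such cofacet $\tau$ in $I$ for each facet. This ensures (1).

The columns in the class of $j$ lie in the affine hyperplane $\xi_{\tau,j}=1$. Among them, choose the vertices of a simplex of maximal volume in their affine hull. There are at most $\rho$ vertices. By maximality, every column in the class has barycentric coordinates of absolute value at most $1$. Include these indices in $I$, and at most two more from each class to make $I$ admissible. This ensures (2).

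The level is constant on classes, both for $D$ and for $D_I$, by Lemma \ref{lem:exchange}. That lemma also shows that the determinant of a cofacet is unchanged when a column is replaced by another in its class. By Cramer's rule, $\xi_{\tau,j}$ is the reciprocal of this determinant times a multilinear function of the columns indexed by $\tau-\{j\}$. Expanding these columns by (2), we express $\xi_{\tau,j}$ as a linear combination of functionals $\xi_{\tau',j'}$, with $\tau'\subset I$ and $j'$ in the class of $j$. This proves (3).
\end{proof}

\begin{lem}\label{lem:uniform}
There is a computable function $\beta(\rho)$ such that $D$ has a twist whose entries, in a suitable basis, are at most $\beta(\rho)$ in absolute value.
\end{lem}
\begin{proof}
Choose $I$ by Lemma \ref{lem:select} and put $b=b(m_0,m_0)$. Theorem \ref{thm:main} gives a chain of faces of $\Nef(D_I)=\Nef(D)$, a twist $D^0_I$ along it, and a basis of $\Z^\rho$ in which the entries of $D^0_I$ are bounded by $b$. We work in this basis.

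By Lemma \ref{lem:twist}, each $V_k$ is the span of a face of $\Nef(D_I^0)$. So it is defined by integral equations with coefficients bounded by $\rho!\,b^\rho$. It therefore has a real basis of integer vectors with entries bounded by $b'=\rho!\,(\rho!\,b^\rho)^\rho$.

Let $j\notin I$ and write $D_j=\sum_i\theta_iD_i$ as in Lemma \ref{lem:select}(2). By part (3) of that lemma, $D_i-D_i^0\in V_{\ell(j)}$ for every $i$ in this sum. Thus
$$D_j\in\sum_i\theta_iD_i^0+V_{\ell(j)}.$$
Rounding coefficients in the basis of $V_{\ell(j)}$ gives an integer vector $D_j^0\in D_j+V_{\ell(j)}$ with entries bounded by $\beta(\rho)=\rho(b+b')$. The matrix $D^0$ formed by all these columns is the required twist.
\end{proof}

Let $\mathcal L_\rho$ consist of all projective pairs of rank $\rho$ whose entries are bounded by $\beta(\rho)$ and in which no column occurs more than twice. This list is finite, and it is computed by testing Definition \ref{def:pair}.

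Given $(K,D)$, take the twist $D^0$ from Lemma \ref{lem:uniform}. From each set of three or more equal columns of $D^0$, delete all but two. The remaining indices are admissible for $(K,D^0)$, so they give a member of $\mathcal L_\rho$. By Lemma \ref{lem:exchange}, $(K,D^0)$ is a wedge of this member, up to relabelling. By Lemma \ref{lem:twist}, $D$ is a twist of $D^0$. Conversely, Lemma \ref{lem:twist} shows that every twist of a wedge of a member of $\mathcal L_\rho$ gives a projective pair. This proves Theorem \ref{thm:general}.\hfill$\square$

\begin{rem}
The bounds are far too large for a practical enumeration, and the list $\mathcal L_\rho$ constructed here is very redundant. For $\rho=2$, Example \ref{exm:kl} and \cite{kl} show that the single variety $\mathbb{C}P^1\times\mathbb{C}P^1$ suffices.
\end{rem}

\section{Applications}\label{sec:applications}
Call $X$ {\em fibred} if it has a surjective toric morphism to a projective toric variety $Y$ with $0<\dim Y<\dim X$. Projective spaces are not fibred, and further examples were found by Fujino and Sato \cite{fs}.

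\begin{cor}\label{cor:fibred}
Every projective toric manifold of Picard number $\rho$ which is not fibred has the form $X\big(K(J),D(J)\big)$ with $(K,D)\in\mathcal L_\rho$. In particular, all but finitely many projective toric manifolds of given dimension and Picard number are fibred.
\end{cor}
\begin{proof}
Suppose that some index $j$ has positive level for some chain, and choose a nonzero integral class $\psi\in\Phi_1$. The polytope of this nef class is the convex hull of the solutions of $Dx=\psi$ supported on the cofacets, and $X$ maps onto its toric variety \cite[Sections 6.1 and 6.2]{cls}. The polytope lies in the hyperplane $x_j=0$, so its dimension is less than $n$. It is not a point, since $\psi\ne0$ and no index lies in every cofacet. Hence $X$ is fibred.

So if $X$ is not fibred, its matrix has no twist other than itself. Now apply Theorem \ref{thm:general} and the symmetry in Lemma \ref{lem:twist}.
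\end{proof}

\begin{cor}\label{cor:circle}
The torus acting on a projective toric manifold of Picard number $\rho$ contains a circle whose weights, at every fixed point of the torus, have absolute value at most $\rho!\,\beta(\rho)^\rho$.
\end{cor}
\begin{proof}
Take the twist $D^0$ from Lemma \ref{lem:uniform} and an index $j$ of maximal level. Consider the circle defined by $v_j$. At the fixed point corresponding to a maximal simplex $\sigma$, its weights are the coordinates of $v_j$ in the basis $v_\sigma$. They are $0$ or $1$ if $j\in\sigma$. If $j\in\tau=[m]-\sigma$, then
$$v_j=-\sum_{i\in\sigma}\xi_{\tau,j}(D_i)\,v_i.$$
By the choice of $j$, the functional $\xi_{\tau,j}$ vanishes on every $D_i-D_i^0$. So these weights can be calculated from $D^0$, where they are, up to sign, $\rho\times\rho$ minors.
\end{proof}

\begin{exm}\label{exm:nonproj}
Corollary \ref{cor:circle} fails for nonsingular complete toric varieties, even over one fixed two-dimensional sphere. Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, and consider the second basis
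$$u_1=(-1,0,0),\qquad u_2=(-1,0,1),\qquad u_3=(1,-1,0).$$
The regions $\R_{\ge0}e_1+\R_{\ge0}e_2+\R e_3$ and $\R_{\ge0}u_1+\R_{\ge0}u_2+\R u_3$ meet only at the origin. For $t\in\Z$, subdivide them into the eight nonsingular cones with generators
$$(e_i,\ e_1+e_2+te_3,\ \pm e_3),\qquad(u_i,\ u_1+u_2+tu_3,\ \pm u_3),\qquad i=1,2.$$
For $t=0$, equivariant completion \cite{su} and toric resolution \cite[Section 11.1]{cls} extend these cones to a nonsingular complete fan. The boundary cones of the two regions do not depend on $t$. So the same exterior cones give a nonsingular complete fan for every $t$, with the same underlying complex.

Suppose that $t>2c$ and that the lattice vector
$$w=a_1e_1+a_2e_2+a_3e_3=a'_1u_1+a'_2u_2+a'_3u_3$$
has all weights bounded by $c$. Among the weights are $a_i$, $a_3-ta_i$, $a'_i$ and $a'_3-ta'_i$, for $i=1,2$. Hence $a_1=a_2$ and $a'_1=a'_2$. Since $a_3=a'_2$ is bounded by $c$, we get $a_1=a_2=0$. Now $a_1+a_2=-a'_1-a'_2$ gives $a_3=a'_2=0$, and so $w=0$. Thus no bound on the weights of a circle holds throughout this family.
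\end{exm}

We do not know whether there is an algorithm as in Corollary \ref{cor:decide} for nonsingular complete toric varieties.

\section{Product structure}\label{sec:products}
\subsection{The rings which occur}
The cohomology ring of a toric manifold does not determine its homotopy type \cite{fgil}. The results above classify the matrices themselves, and the rings can then be read off.

\begin{thm}\label{thm:rings}
A graded ring is the integral cohomology ring of a projective toric manifold with second Betti number $\rho$ if and only if it is isomorphic to
$$\Z[t_1,\ldots,t_\rho]\Big/\Big(\prod_{i\in\eta}\prod_{a=1}^{j_i}(D_i+w_{i,a}):\ \eta\text{ a minimal non-face of }K\Big)$$
for one of the finitely many families \eqref{eqn:family}. Here the $j_i$ are arbitrary positive integers, and $w_{i,a}$ is an arbitrary integral linear form in $t_1,\ldots,t_{\ell(i)}$.
\end{thm}
\begin{proof}
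A set is a non-face exactly when it meets every cofacet. Hence the minimal non-faces of $K(J)$ consist of all copies of the elements of a minimal non-face of $K$. Apply Theorems \ref{thm:general} and \ref{thm:dj}.
\end{proof}

\subsection{An example}
Let $K$ be the pentagon with vertices $1,\ldots,5$ in cyclic order, and let
$$D=(t_1-t_3,\ \ t_3,\ \ t_2-t_3,\ \ t_1,\ \ t_2).$$
This is the blow-up of $\mathbb{C}P^1\times\mathbb{C}P^1$ at a point. Its nef cone is generated by $t_1$, $t_2$ and $t_1+t_2-t_3$. Take the chain in which $\Phi_1$ is generated by $t_1$, and $\Phi_2$ by $t_1$ and $t_2$. The indices $3$ and $5$ have level one, and the others have level zero. For arbitrary integers $c_a$ and $d_a$, put
$$p_1=(t_1-t_3)^{j_1},\qquad p_2=t_3^{j_2},\qquad p_4=t_1^{j_4},$$
$$p_3=\prod_{a=1}^{j_3}(t_2-t_3+c_at_1),\qquad p_5=\prod_{a=1}^{j_5}(t_2+d_at_1).$$
The manifolds in this family have cohomology rings
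$$\Z[t_1,t_2,t_3]\big/(p_1p_3,\ p_1p_4,\ p_2p_4,\ p_2p_5,\ p_3p_5).$$
The five multiplicities and two sequences of integers correspond to those in Batyrev's description \cite{ba} of the varieties of Picard number three with five minimal non-faces.

\end{document}
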